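\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\blk}{\operatorname{block}}
\newcommand{\nxt}{\operatorname{next}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\epsilon}

\title{Fully Dynamic Spanners with Arbitrary Edge Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{$(2k-1)$-spanner} of a weighted graph is a subgraph in which no distance grows by more than a factor of $2k-1$. Every $n$-node graph has one with $O(n^{1+1/k})$ edges, whatever its weights. Known dynamic algorithms approach this tradeoff only for unweighted graphs. They handle weights by rounding, which multiplies the stretch by $1+\eps$ and the size by $\log_{1+\eps}W$, where $W$ is the aspect ratio of the weights.

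We remove both losses. For every $2\le k\le\log n$ and arbitrary positive weights, we maintain under edge insertions and deletions:
\begin{itemize}
\item a $(2k-1)$-spanner with $O(k^3n^{1+1/k}\log^2 n)$ edges in worst-case update time $O(k^4\log^3 n)$, or
\item a $(2k-1)$-spanner with $O(k^3n^{1+1/k}\log n)$ edges in expectation in expected amortized update time $O(k^4\log^2 n)$.
\end{itemize}
Both algorithms assume an oblivious adversary and use the weights only through comparisons. The first is correct with high probability, and the second is always correct.

As far as we know, no earlier algorithm achieved this tradeoff for general weights in sublinear update time, even for stretch $3$ and weights in $[1,2]$.
\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}

A subgraph $H$ of a weighted graph $G$ is an \emph{$\alpha$-spanner} if each distance in $H$ is at most $\alpha$ times the corresponding distance in $G$. Since the work of Peleg and Sch\"affer~\cite{PS89}, spanners have become a standard way to compress a graph before computing or storing its distances. Alth\"ofer et al.~\cite{ADD93} proved that every weighted graph has a $(2k-1)$-spanner with $O(n^{1+1/k})$ edges. This bound is tight under the girth conjecture of Erd\H{o}s, which is known to hold for $k=2,3,5$~\cite{Wen91}. Baswana and Sen~\cite{BS07} construct a $(2k-1)$-spanner with $O(kn^{1+1/k})$ edges in expected time $O(km)$ on graphs with $m$ edges. None of these bounds depends on the values of the weights.

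The situation is different when the graph undergoes edge insertions and deletions and the spanner must be kept up to date. Ausiello et al.~\cite{AFI06} began the study of this problem for stretch $3$ and $5$, and Elkin~\cite{Elk11} treated general $k$. Baswana et al.~\cite{BKS12} reached polylogarithmic amortized update time. Forster and Goranci~\cite{FG19} improved their bounds to expected size $O(n^{1+1/k}\log n)$ and expected amortized time $O(k\log^2 n)$. The first sublinear worst-case bounds are due to Bodwin and Krinninger~\cite{BK16}. Bernstein et al.~\cite{BFH19} then obtained worst-case time $O(1)^k\log^3 n$ with high probability, for size $\tilde O(n^{1+1/k})$.

These bounds are all for \emph{unweighted} graphs. The usual treatment of weights, from~\cite{AFI06,BKS12,ADK16} to recent applications such as~\cite{GHMY26}, is to round them to powers of $1+\eps$ and to keep a separate spanner for each rounded value. The result has stretch $(1+\eps)(2k-1)$ and size $\tilde O(n^{1+1/k}\log_{1+\eps}W)$, where $W$ is the largest weight divided by the smallest. It has remained open whether the static tradeoff for weighted graphs can be maintained efficiently.

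At a prescribed stretch, the cost of rounding is polynomial. To stay within stretch $2k-1$ one has to run the unweighted algorithm with parameter $k-1$, so the size rises to about $n^{1+1/(k-1)}$ even when $W=2$. For stretch $5$ this means $n^{3/2}$ edges in place of $n^{4/3}$, and for stretch $3$ it means no sparsification at all. If the weights are far apart, then every rounded value belongs to a single edge, and rounding keeps the whole graph for every $k$.

In this paper we settle the question for oblivious adversaries. We maintain stretch exactly $2k-1$ with $\tilde O(n^{1+1/k})$ edges in polylogarithmic worst-case update time, for all $k$ and all weights.

\subsection{Our results}

Let $2\le k\le\log_2 n$. For an initially empty graph with arbitrary positive edge weights, we maintain:
\begin{itemize}
\item a $(2k-1)$-spanner of size $O(k^3n^{1+1/k}\log^2 n)$ in worst-case update time $O(k^4\log^3 n)$ (Theorem~\ref{thm:worst}), or
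\item a $(2k-1)$-spanner of expected size $O(k^3n^{1+1/k}\log n)$ in expected amortized update time $O(k^4\log^2 n)$ (Theorem~\ref{thm:amortized}).
\end{itemize}
In the first result, the size and time bounds always hold and the stretch bound holds with high probability. In the second, the stretch bound always holds. For constant $k$, the two update times equal those obtained for unweighted graphs in~\cite{BFH19} and~\cite{FG19}, respectively. As in those papers, the adversary is \emph{oblivious}: the update sequence is fixed before the algorithm makes its random choices. Our analysis does not apply to adaptive adversaries.

The subgraph we maintain has a stronger property than small stretch. The endpoints of every edge $e$ are joined in it by at most $2k-1$ edges, \emph{none of which is heavier than $e$}. Thus, for all thresholds $x$ at once, its edges of weight at most $x$ form an unweighted $(2k-1)$-spanner of the edges of $G$ of weight at most $x$.

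\subsection{Technical Contributions}

Suppose that every edge outside the spanner stores a short replacement path. When a spanner edge is deleted, the edges whose paths used it need to be handled again. We therefore look for a \emph{random} spanner in which each fixed edge lies on few replacement paths in expectation. The difficulty is to have this low congestion together with the exact hop bound $2k-1$, while using only lighter edges on each path. We proceed in three steps.

First, we cut the edges at each node into at most $4k$ blocks of consecutive weights. We consider the random walk that enters a node through one block and leaves it through a random edge of the next lighter block. The weights along this walk decrease. Since the block of departure is at least as large as the block of arrival, the walk never concentrates on an edge. A counting argument then finds a length at which one more step spreads the walk by a factor of only $O(n^{1/k})$. This argument is related to the random walk proof of the Moore bound~\cite{AHL02} and to the counting of monotone paths in extremal bounds for spanners~\cite{Bod23,BHP24}.

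Second, we turn the walk into a clustering. As in~\cite{BS07}, we sample cluster centers, and a node keeps a single edge in place of many that lead to the same center. Instead of following a shortest path to a center, however, each block follows our random walk \emph{conditioned on ending at a center}. This is the Doob transform of the walk (see~\cite{LP17}). A block that is unusually unlikely to reach a center may stay unclustered. With the right probability for this event, no route is more likely than it was before conditioning, and the routes we need lose only a constant factor. We obtain a sparse subgraph with expected congestion $O(k^2)$ that spans three quarters of the edges in expectation, up to an additive $O(kn)$.

Third, we apply this construction repeatedly to the edges that remain unspanned, on $O(\log n)$ levels that are rebuilt at geometrically decreasing intervals. A replacement path is only ever used while all of its edges are in the spanner, so the stretch does not multiply across levels. The levels share one time budget, which lets a single application of Markov's inequality control all of them.

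Several parts of this scheme have appeared before. Bodwin and Krinninger~\cite{BK16} split the edges leaving each node into groups, build partial spanners, and recurse on the remainder. Chen et al.~\cite{CKL22} maintain spanners of stretch $n^{o(1)}$ by passing edges with broken low-congestion paths to more frequently rebuilt levels; see also~\cite{KMZ24}. Rebuilding in the background is classical~\cite{OvL81}. Our final use of independent copies, including the analysis of the backlog over dyadic time windows, follows Bernstein et al.~\cite{BFH19}.

\subsection{Other Related Work}

Against adaptive adversaries, Bernstein et al.~\cite{BBG22} obtain polylogarithmic stretch and amortized update time. Bhattacharya et al.~\cite{BSS22} maintain unweighted $(2k-1)$-spanners with logarithmic amortized recourse and polynomial update time. Chuzhoy and Parter~\cite{CP25} give deterministic algorithms for spanners and for low-congestion spanners. Their stretch is a large polynomial in $k$, and their weights are polynomially bounded integers.

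In the static setting, the dependence of rounding on $W$ can be removed by contracting light edges, at some loss in stretch~\cite{MPVX15}. A classical dynamic problem that depends only on the order of the weights is the minimum spanning forest, for which polylogarithmic worst-case update time was recently achieved~\cite{MPY26}. It corresponds to our problem without a bound on the number of hops.

\section{Preliminaries}

We consider simple undirected graphs on a fixed set of $n$ nodes, with positive edge weights. We write $E_t$ for the edge set after $t$ updates, and we set $E_t=\emptyset$ for $t\le0$. Every insertion creates a new edge, even if its endpoints were adjacent earlier. Each edge is therefore present during one interval of time. A weight change is a deletion followed by an insertion. Ties between weights are broken by insertion time, so ``lighter'' is a strict total order.

We work on a word RAM with random bits. A word holds a node name or a time stamp, and comparing two weights takes constant time. We compute probabilities exactly in the main text. Appendix~\ref{app:precision} shows that $O(\log n)$ bits of precision are enough.

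A \emph{witness} for an edge $e$ is a walk between its endpoints that has at most $2k-1$ edges, none heavier than $e$. In particular, $e$ is a witness for itself. A subgraph is a \emph{bottleneck spanner} of $G$ if it contains a witness for every edge of $G$.

\begin{lemma}[Folklore]\label{lem:bottleneck}
Every bottleneck spanner of $G$ is a $(2k-1)$-spanner of $G$.
\end{lemma}

\begin{proof}
Replace each edge of a shortest path by its witness. This multiplies the total weight by at most $2k-1$.
\end{proof}

Throughout the paper we fix $2\le k\le\log_2 n$ and use the parameters
\[
q=\big\lceil(16kn)^{1/k}\big\rceil=O(n^{1/k}),\qquad
\tau=2n(q+k),\qquad
\kappa=768k^2 .
\]

\section{Partial Spanners with Low Congestion}

This section is about static graphs. A \emph{partial spanner} of an edge set $F$ consists of a set $A\subseteq F$, a \emph{remainder} $R\subseteq F$, and, for each $e\in F\setminus R$, a witness $P_e$ whose edges lie in $A$. The \emph{dependents} of an edge $f$ are the edges in
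\[
D(f)=\{e\in F\setminus R \mid f\text{ lies on }P_e\}.
\]
This set is empty if $f\notin A$. We will prove the following lemma.

\begin{lemma}\label{lem:partial}
There is a randomized algorithm that, given a set $F$ of $m$ edges, computes a partial spanner of $F$ and the lists $D(f)$ with these properties:
\begin{itemize}
\item $|A|\le\kappa\tau$.
\item $\Ex|R|\le m/4+2kn$.
\item $\Ex|D(f)|\le\kappa$ for every fixed edge $f$.
\end{itemize}
The algorithm always runs in time $O(k^2m+1)$.
\end{lemma}

An edge of $A$ may have very many dependents. The third property says that an adversary who does not see the random choices is unlikely to delete such an edge.

\subsection{Descending random walks}\label{sec:walks}

Assume that $m\ge2kn$. We replace every edge of $F$ by two opposite \emph{arcs} of the same weight. For a node $v$ of degree $d_v\ge1$, order the arcs leaving $v$ from lightest to heaviest. Cut this sequence into \emph{blocks} of $\lceil d_v/(4k)\rceil$ arcs, of which only the last may be smaller. The set $\cB$ of all blocks has size at most $4kn$.

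Let $a=(v,u)$ be an arc, and let $\blk(a)$ be the block that contains it. We define $\nxt(a)$ as the block of $u$ that comes immediately before the block containing the opposite arc $(u,v)$. If $(u,v)$ lies in the first block of $u$, we set $\nxt(a)=\bot$. Three facts follow from this definition.
\begin{enumerate}
\item[(B1)] Every arc in $\nxt(a)$ leaves the head of $a$ and is lighter than $a$.
\item[(B2)] For each block $\sigma$, at most $|\sigma|$ arcs $a$ have $\nxt(a)=\sigma$. Indeed, these are the opposites of the arcs in the block after $\sigma$, and that block is no larger than $\sigma$.
\item[(B3)] The number of arcs with $\nxt(a)=\bot$ is at most $\sum_v\lceil d_v/(4k)\rceil\le m/(2k)+n\le m/k$.
\end{enumerate}

A \emph{descent} of length $j$ is a sequence $\omega=(\sigma_j,a_j,\sigma_{j-1},\dots,a_1,\sigma_0)$ of blocks and arcs in which $a_r\in\sigma_r$ and $\nxt(a_r)=\sigma_{r-1}$ for all $1\le r\le j$. It starts at $\sigma_j$ and ends at $\sigma_0$. By (B1), its arcs form a walk of decreasing weights from the node of $\sigma_j$ to the node of $\sigma_0$. Its \emph{probability} and its \emph{mass} are
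\[
p(\omega)=\prod_{r=1}^{j}\frac1{|\sigma_r|}
\qquad\text{and}\qquad
\mu(\omega)=|\sigma_j|\cdot p(\omega).
\]
Let $p_j(\sigma,z)$ be the total probability of the descents of length $j$ from $\sigma$ to $z$, and let $p_j(\bot,z)=0$. Then $\sum_z p_j(\sigma,z)\le1$, and
\begin{equation}\label{eq:recurrence}
p_{j+1}(\sigma,z)=\frac1{|\sigma|}\sum_{a\in\sigma}p_j(\nxt(a),z).
\end{equation}

\begin{lemma}\label{lem:mass}
Descents have the following properties.
\begin{enumerate}
\item[(a)] The descents of a given length that contain a given descent $\omega'$ at a given position have total mass at most $\mu(\omega')$. In particular, those that contain a given arc at a given position have total mass at most $1$.
\item[(b)] The descents of length $k$ have total mass at least $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mu_j(z)=\sum_\sigma|\sigma|\,p_j(\sigma,z)$ be the total mass of the descents of length $j$ that end at $z$. By \eqref{eq:recurrence} and (B2),
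\[
\mu_{j+1}(z)=\sum_a p_j(\nxt(a),z)\le\mu_j(z).
\]
Hence $\mu_j(z)\le\mu_0(z)=|z|$ for all $j$.

For (a), let $\omega'$ start at $z$. The possible parts before $\omega'$ have total mass at most $|z|$, and the possible parts after it have total probability at most $1$. The mass in question is therefore at most $|z|\,p(\omega')=\mu(\omega')$. A descent with a single arc has mass $1$.

For (b), note that the descents of length $0$ have total mass $2m$. In passing from length $j$ to length $j+1$, each arc of a block $z$ receives mass $\mu_j(z)/|z|\le1$. This mass is lost only if the arc has $\nxt(a)=\bot$. By (B3), each of the $k$ steps loses at most $m/k$.
\end{proof}

For $0\le i<k$, call a block $z$ \emph{$i$-good} for an arc $a$ if
\[
p_i(\nxt(a),z)\le q^{-i}
\qquad\text{and}\qquad
p_{i+1}(\blk(a),z)\ge q^{-(i+1)}.
\]
We will sample centers at rate $q^{-i}$. The first inequality will ensure that $\nxt(a)$ is assigned to $z$ often enough. The second will ensure that $\blk(a)$ sees few such centers. Define
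\[
g_i=\sum_a\ \sum_{z\text{ $i$-good for }a}p_i(\nxt(a),z).
\]

\begin{lemma}\label{lem:good}
We have $g_0+\dots+g_{k-1}\ge m/2$.
\end{lemma}

\begin{proof}
Since $q^k\ge16kn\ge4|\cB|$, the descents $(\sigma_k,\dots,\sigma_0)$ with $p_k(\sigma_k,\sigma_0)<q^{-k}$ have total mass at most $\sum_\sigma|\sigma|\cdot|\cB|\,q^{-k}\le m/2$. By Lemma~\ref{lem:mass}(b), the other descents of length $k$ have total mass at least $m/2$.

Take one of these other descents. Let $i\le k-1$ be the largest index with $p_i(\sigma_i,\sigma_0)\le q^{-i}$. Such an index exists because $p_0(\sigma_0,\sigma_0)=1$. We have $p_{i+1}(\sigma_{i+1},\sigma_0)\ge q^{-(i+1)}$, by maximality if $i<k-1$ and by the choice of the descent if $i=k-1$. So the descent has a suffix of length $i+1$ whose last block is $i$-good for its first arc.

The descents of length $i+1$ with this property have total mass exactly $g_i$. By Lemma~\ref{lem:mass}(a), the descents of length $k$ that have one of them as a suffix have total mass at most $g_i$. Summing over $i$ proves the claim.
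\end{proof}

\subsection{One round of clustering}

We now use these walks to span an $\Omega(1/k)$ fraction of the edges. The parameter $\theta$ below controls how many edges must benefit before we keep an edge between clusters.

\begin{lemma}\label{lem:round}
Given a set $F$ of $m\ge2kn$ edges and a number $\theta>0$, one can compute in time $O(km)$ a random partial spanner of $F$ with these properties, where $C=F\setminus R$:
\begin{itemize}
\item $|A|\le4k^2n+4|C|/\theta$.
\item $\Ex|C|\ge m/(24k)-knq\theta$.
\item $\Ex|D(f)|\le4k$ for every fixed edge $f$.
\end{itemize}
\end{lemma}

\subsubsection{Algorithm}

We form the blocks of Section~\ref{sec:walks} and then take the following steps. Each random choice uses fresh random bits.
\begin{enumerate}
\item Choose $i\in\{0,\dots,k-1\}$ uniformly and let $\rho=q^{-i}$. Put each block into the set $S$ of \emph{centers} with probability $\rho$.

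\item For all $0\le j\le i$ and $\sigma\in\cB$, compute $h_j(\sigma)=\sum_{z\in S}p_j(\sigma,z)$. Here $h_0$ is the indicator of $S$. By \eqref{eq:recurrence}, $h_j(\sigma)$ is the average of $h_{j-1}(\nxt(a))$ over $a\in\sigma$, where $h_{j-1}(\bot)=0$.

\item For all $1\le j\le i$ and all $\sigma$ with $h_j(\sigma)>0$, choose a \emph{pointer} $\pi_j(\sigma)\in\sigma$. The arc $a\in\sigma$ is chosen with probability
\[
\frac{h_{j-1}(\nxt(a))}{|\sigma|\,h_j(\sigma)}.
\]

\item Declare each block $\sigma$ \emph{clustered} with probability $\min\{1,h_i(\sigma)/\rho\}$. The \emph{route} of a clustered block $\sigma$ is the descent of length $i$ given by $\sigma_i=\sigma$, $a_j=\pi_j(\sigma_j)$ and $\sigma_{j-1}=\nxt(a_j)$. Since $h_j(\sigma_j)>0$ at every step, the route is well defined and ends in $S$. Its last block is the \emph{center of $\sigma$}.

\item For a block $\sigma$ and a center $z$, the \emph{bundle} $Q(\sigma,z)$ consists of the arcs $a\in\sigma$ for which $\nxt(a)$ is a clustered block with center $z$. A bundle is \emph{large} if it has at least $\theta$ arcs. In each large bundle $Q$, choose a \emph{representative} uniformly among the $\lceil|Q|/2\rceil$ lightest arcs. It \emph{serves} the $\lceil|Q|/2\rceil$ heaviest arcs of $Q$.
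\end{enumerate}

The set $A$ consists of the edges underlying the pointers and the representatives. The set $C$ consists of the edges with at least one served arc. For $e\in C$, pick a served arc $a$ of $e$, and let $a^*$ be the representative that serves it. The walk $P_e$ takes $a^*$, then follows the route of $\nxt(a^*)$, and finally follows the route of $\nxt(a)$ backwards.

\subsubsection{Analysis}

We first check that $P_e$ is a witness. The arcs $a$ and $a^*$ have the same tail, and the two routes end at the same center. So $P_e$ joins the endpoints of $e$, using $2i+1\le2k-1$ edges of $A$. The arc $a^*$ is no heavier than $a$. By (B1), all arcs on the two routes are lighter than $a$.

The blocks can be found in time $O(km)$ by linear-time selection. Steps 2--4 take time $O(m)$ for each $j$. The bundles are formed by bucket sort and halved by median selection. Writing down the witnesses and the lists $D(f)$ takes time $O(km)$.

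There are at most $k|\cB|\le4k^2n$ pointers. At least half of the arcs of a large bundle are served, and every edge has two arcs. Hence
\begin{equation}\label{eq:large}
\text{the large bundles contain at most $4|C|$ arcs in total.}
\end{equation}
In particular, there are at most $4|C|/\theta$ representatives, which gives the bound on $|A|$. The other two bounds rest on the distribution of the routes.

\begin{lemma}\label{lem:route}
Condition on $i$, and let $\omega$ be a descent of length $i$ from $\sigma$ to $z$. The probability that $\sigma$ is clustered and has route $\omega$ is at most $p(\omega)$. If $p_i(\sigma,z)\le\rho$, then this probability is at least $p(\omega)/3$.
\end{lemma}

\begin{proof}
Write $\omega=(\sigma_i,a_i,\dots,\sigma_0)$ and condition on $S$. If $z\notin S$, the event cannot occur. If $z\in S$, then $h_j(\sigma_j)>0$ for all $j$, and the event has probability
\[
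\min\Big\{1,\frac{h_i(\sigma)}{\rho}\Big\}\cdot
\prod_{j=1}^{i}\frac{h_{j-1}(\sigma_{j-1})}{|\sigma_j|\,h_j(\sigma_j)}
=\frac{p(\omega)}{\max\{\rho,h_i(\sigma)\}} .
\]
Since $z\in S$ holds with probability $\rho$, averaging over $S$ gives
\[
p(\omega)\cdot\Ex\Big[\frac{\rho}{\max\{\rho,h_i(\sigma)\}}\ \Big|\ z\in S\Big].
\]
This is at most $p(\omega)$. Now suppose that $p_i(\sigma,z)\le\rho$. The other blocks are sampled independently of $z$, so
\[
\Ex[h_i(\sigma)\mid z\in S]\le p_i(\sigma,z)+\rho\le2\rho .
\]
The denominator $\max\{\rho,h_i(\sigma)\}$ thus has conditional expectation at most $3\rho$. The lower bound follows from Jensen's inequality.
\end{proof}

We next bound $\Ex|C|$. Condition on $i$, and call a pair $(\sigma,z)$ of blocks \emph{close} if $p_{i+1}(\sigma,z)\ge q^{-(i+1)}$. Suppose that $z$ is $i$-good for $a$. Then $(\blk(a),z)$ is close. Moreover, summing Lemma~\ref{lem:route} over all descents from $\nxt(a)$ to $z$ shows that $a\in Q(\blk(a),z)$ with probability at least $p_i(\nxt(a),z)/3$. The bundles of close pairs therefore contain at least $g_i/3$ arcs in expectation.

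A block $\sigma$ forms a close pair $(\sigma,z)$ with at most $q^{i+1}$ blocks $z$, and in expectation at most $q$ of these are centers. So the bundles of close pairs that are not large contain at most $|\cB|q\theta\le4knq\theta$ arcs in expectation. We now average over $i$ and apply Lemma~\ref{lem:good}. The expected number of arcs in large bundles is at least
\[
\frac1k\sum_{i=0}^{k-1}\frac{g_i}{3}-4knq\theta\ \ge\ \frac{m}{6k}-4knq\theta .
\]
Together with \eqref{eq:large}, this gives the bound on $\Ex|C|$.

It remains to count the dependents of a fixed edge $f$. Again condition on $i$. For an arc $a$, let $Z_a=1$ if $\nxt(a)$ is clustered and its route uses $f$, and let $Z_a=0$ otherwise. By (B2), Lemma~\ref{lem:route} and Lemma~\ref{lem:mass}(a),
\[
\Ex\sum_a Z_a\ \le\sum_{\substack{\omega\text{ of length }i\\ \omega\text{ uses }f}}\mu(\omega)\ \le\ 2i,
\]
because there are two arcs of $f$ and $i$ positions for them.

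Now condition on the outcome of steps 1--4. If $f$ lies on the walk of an arc $a$ served by $a^*$, then $Z_a=1$, or $Z_{a^*}=1$, or $a^*$ is an arc of $f$. Each fixed arc serves at most one arc in expectation: in a large bundle $Q$, it is chosen with probability at most $1/\lceil|Q|/2\rceil$, and it then serves $\lceil|Q|/2\rceil$ arcs. The conditional expectation of $|D(f)|$ is therefore at most $2\sum_aZ_a+2$. It follows that $\Ex|D(f)|\le4i+2\le4k$, and Lemma~\ref{lem:round} is proved.

\subsection{Repeated clustering}

\begin{proof}[Proof of Lemma~\ref{lem:partial}]
Let $T=\max\{m/8,\,2kn\}$ and $\theta=T/(48k^2nq)$. We apply Lemma~\ref{lem:round} to $F$, then to its remainder, and so on. We stop after $144k$ rounds, or as soon as fewer than $T$ edges remain, which may be before the first round. We output the last remainder, all witnesses, and the union $A$ of the sets chosen in the rounds. The running time is $O(k^2m+1)$.

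The sets $C$ of different rounds are disjoint, so
\[
|A|\le144k\cdot4k^2n+4m/\theta\le576k^3n+1536k^2nq\le\kappa\tau .
\]
Conditioned on the earlier rounds, each round gives a fixed edge $f$ at most $4k$ dependents in expectation. Hence $\Ex|D(f)|\le576k^2\le\kappa$.

A round that starts with $m'\ge T$ edges removes at least $m'/(24k)-T/(48k)\ge m'/(48k)$ of them in expectation. Let $y_r$ be the number of edges left after $r$ rounds if this number is at least $T$, and let $y_r=0$ otherwise. Then $\Ex y_{r+1}\le(1-\frac1{48k})\,\Ex y_r$, and so $\Ex y_{144k}\le e^{-3}m\le m/8$. Since $|R|\le T+y_{144k}$, we get $\Ex|R|\le m/4+2kn$.
\end{proof}

\section{From Partial Spanners to Dynamic Spanners}

We now maintain a hierarchy of partial spanners. We first define it without regard to running time, and then implement it in two ways. The update sequence is fixed throughout this section.

\subsection{The hierarchy}\label{sec:hierarchy}

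Let $L\ge0$ be the smallest integer with $2^L\tau\ge n^2$. For $0\le j\le L$, level $j$ has \emph{period} $\tau_j=2^{L-j}\tau$. We also set
\[
\ell=\lceil\log_2n\rceil+1\ge L+1
\qquad\text{and}\qquad
\lambda=\kappa\ell=O(k^2\log n).
\]

There is a \emph{job} $J=(j,s)$ for each level $j$ and each integer multiple $s$ of $\tau_j$. We call $s$ its \emph{start time}. For $j\ge1$, its \emph{parent} is the job $J^-=(j-1,s^-)$, where $s^-$ is the largest multiple of $\tau_{j-1}$ with $s^-+\tau_{j-1}\le s$. Thus $s-s^-$ is either $2\tau_j$ or $3\tau_j$. The \emph{chain} of $J$ consists of $J$ and its ancestors. Adding up the gaps between start times shows that
\begin{equation}\label{eq:chain}
s'\le s\le s'+3(\tau_{j'}-\tau_j)
\qquad\text{for every $(j',s')$ in the chain of $(j,s)$.}
\end{equation}

The job $J=(j,s)$ applies Lemma~\ref{lem:partial}, with its own random bits, to a set $F_J\subseteq E_s$. We write $A_J$, $R_J$ and $D_J(\cdot)$ for the result. To define $F_J$ we use two kinds of lists, which may contain repeated edges and deleted edges.
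\begin{itemize}
\item The list $U(J,t)$ holds the edges that need attention because of update $t$. If this update inserts an edge, the list consists of that edge. If it deletes an edge $f$, the list is the concatenation of $D_{J'}(f)$ over all $J'$ in the chain of $J$. For $t\le0$ the list is empty.
\item For $t\ge s$, the list $X(J,t)$ is the concatenation of $R_J$ and $U(J,s+1),\dots,U(J,t)$.
\end{itemize}
The \emph{input list} of $J$ is $E_s$ if $j=0$, and it is $X(J^-,s)$ otherwise. We denote its length by $x_J$. The set $F_J$ consists of the edges of $E_s$ that occur in the input list. Jobs with $s\le0$ have empty input and need no computation.

Finally, for $t\ge s$, the \emph{output list} $Y(J,t)$ consists of the sets $A_{J'}$ for all $J'$ in the chain of $J$, followed by $X(J,t)$.

\begin{lemma}\label{lem:correct}
For every job $J=(j,s)$ and every $t\ge s$, the edges of $E_t$ that occur in $Y(J,t)$ form a bottleneck spanner of $E_t$.
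\end{lemma}

\begin{proof}
It suffices to prove the following claim. Every $e\in E_t$ occurs in $X(J,t)$, or some job in the chain of $J$ has assigned to $e$ a witness whose edges all lie in $E_t$. We use induction on $j$ and, for a fixed job, on $t$.

Let $t=s$. If $e\in F_J$, then either $e\in R_J$, or $J$ assigns to $e$ a witness inside $F_J\subseteq E_s$. If $e\notin F_J$, then $j\ge1$ and $e$ does not occur in $X(J^-,s)$. In this case the claim for $J^-$ provides the witness.

Let $t>s$, and suppose that $e\in E_t$ does not occur in $X(J,t)$. Then update $t$ did not insert $e$. By the claim for $t-1$, some job $J'$ in the chain has assigned to $e$ a witness inside $E_{t-1}$. If update $t$ deleted an edge $f$ of this witness, then $e$ would be in $D_{J'}(f)$ and hence in $U(J,t)$. So the witness lies inside $E_t$.
\end{proof}

\begin{lemma}\label{lem:sizes}
For every job $J=(j,s)$ and every time $t$,
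\[
\Ex|U(J,t)|\le\lambda,\qquad
\Ex x_J\le8\lambda\tau_j,\qquad
\Ex|R_J|\le3\lambda\tau_j .
\]
\end{lemma}

\begin{proof}
The first bound is clear unless update $t$ deletes an edge $f$. Since the adversary is oblivious, $f$ does not depend on the random bits. For each $J'$ in the chain, we condition on $F_{J'}$ and apply Lemma~\ref{lem:partial} to get $\Ex|D_{J'}(f)|\le\kappa$. The chain has at most $\ell$ jobs.

We prove the second bound by induction on $j$. For $j=0$ we have $x_J\le n^2\le\tau_0$. For $j\ge1$, we use Lemma~\ref{lem:partial}, the first bound, and $2kn\le\tau\le\lambda\tau_j$:
\[
\Ex x_J\le\Big(\tfrac14\Ex x_{J^-}+2kn\Big)+3\tau_j\lambda
\le4\lambda\tau_j+\lambda\tau_j+3\lambda\tau_j .
\]
The third bound follows from $\Ex|R_J|\le\frac14\Ex x_J+2kn$.
\end{proof}

Both implementations use the following data structures. We keep a log of the updates. Each edge has a record with its insertion time and, once known, its deletion time. For every level, the record has a field for detecting repetitions, and four slots that the jobs of this level use in rotation. A job $J$ stores its start time and a pointer to $D_J(f)$ in its slot of each $f\in A_J$. A slot with a different start time stands for an empty list. Every list stores its length.

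A job $(j,s)$ will consult its chain only up to time $s+3\tau_j$. By \eqref{eq:chain}, the results of a job $(j',s')$ are then needed only up to time $s'+3\tau_{j'}$, so no slot is overwritten too early. We can therefore locate the pieces of $U(J,t)$ and compute its length in time $O(\ell)$. Creating a record also takes time $O(\ell)$.

\subsection{Amortized update time}

\begin{theorem}\label{thm:amortized}
For every $2\le k\le\log_2n$, there is a fully dynamic algorithm that maintains a $(2k-1)$-spanner of a graph with arbitrary positive edge weights. Against an oblivious adversary, the spanner has expected size $O(k^3n^{1+1/k}\log n)$ and the expected amortized update time is $O(k^4\log^2n)$.
\end{theorem}

\begin{proof}
We execute each job $(j,s)$ with $s>0$ right after update $s$. At the times $s\le t<s+\tau$, where $s$ is a multiple of $\tau$, the spanner consists of the edges of $E_t$ that occur in $Y((L,s),t)$. It is a $(2k-1)$-spanner by Lemmas~\ref{lem:correct} and~\ref{lem:bottleneck}. By Lemmas~\ref{lem:partial} and~\ref{lem:sizes}, the expected length of this output list is at most
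\[
\ell\kappa\tau+3\lambda\tau+\lambda\tau=5\lambda\tau=O(k^3n^{1+1/k}\log n).
\]

A job $J$ on level $j$ takes time $O(\ell\tau_j+k^2x_J)$, which is $O(k^2\lambda\tau_j)$ in expectation. At most $t/\tau_j$ jobs of this level are executed during the first $t$ updates. Summed over all levels, the expected time is $O(tk^2\lambda\ell)=O(tk^4\log^2n)$. Replacing the output list every $\tau$ updates and extending it after each update takes expected time $O(t\lambda)$ in total.
\end{proof}

\subsection{Worst-case update time}

For a worst-case bound we spread the work over time and abandon computations that are too expensive. We first aim for a constant probability of success.

\begin{lemma}\label{lem:copy}
There is a fully dynamic algorithm that maintains a set $H\subseteq E_t$ with these properties:
\begin{itemize}
\item $|H|=O(\lambda\tau)$ at all times.
\item Every update takes time $O(k^4\log^2n)$.
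\item For every fixed $t$, the set $H$ after update $t$ is a bottleneck spanner of $E_t$ with probability at least $2/3$.
\end{itemize}
\end{lemma}

\subsubsection{Algorithm}

The job $J=(j,s)$ runs during the updates $s+1,\dots,s+\tau_j$. Its parent has ended by then. If the parent was \emph{aborted}, then $J$ is aborted at once.

In the first half of its period, $J$ collects pointers to the nonempty pieces of its input list and computes $x_J$. This takes time $O(\ell)$ per update. A job on level $0$ instead computes $E_s$ from $E_{s-\tau_0}$ and the log, in constant time per update. The list $E_s$ is kept even if this job is later aborted.

The rest of the job consists of forming $F_J$, running the algorithm of Lemma~\ref{lem:partial}, and filling in the slots. This takes at most $c_0k^2(x_J+1)$ steps, for an absolute constant $c_0$. In each update of the second half of its period, $J$ therefore requests
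\[
\delta_J=\big\lceil2c_0k^2(x_J+1)/\tau_j\big\rceil
\]
steps. By Lemma~\ref{lem:sizes}, $\Ex\delta_J\le\delta$, where $\delta=2c_0k^2(8\lambda+1)+1$. All levels share a budget of $24\ell\delta$ steps per update. We consider the requests in the order of the levels $0,1,\dots,L$. A request that fits into the remaining budget is granted. Otherwise the job is aborted.

If a job $J=(L,s)$ on the last level is completed, it starts a \emph{reader}, which works through the growing list $Y(J,t)$ during the updates $t=s+\tau+1,\dots,s+3\tau$. We measure the work of the reader in units that take constant time each. The sets $A_{J'}$ and $R_J$ together cost $\ell$ units plus their total size. The list $U(J,t)$ costs $u_t=\ell+|U(J,t)|$ units. Let
\[
I=\lceil\log_2(4\tau)\rceil,\qquad \Gamma=88\lambda I,\qquad K=88\lambda\tau .
\]
In each update, the reader works until it reaches the end of the list or has spent $\Gamma$ units. It stops permanently after spending $K$ units in total. (Before the first update all lists are empty, and we regard the readers as being at their ends.)

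A reader increments a counter in the record of each edge that it reads. During the updates $s+3\tau+1,\dots,s+4\tau$ it undoes these increments at a uniform rate. We maintain $H$ explicitly as the set of current edges with a positive counter.

\subsubsection{Analysis}

At most three readers contribute to $H$ at any time, so $|H|\le3K$. Each update takes time
\[
O(\ell^2+\ell\delta+\Gamma)=O(k^4\log^2n).
\]

To bound the probability of success, we fix the random bits of all jobs in advance. From now on, all lists and all values $\delta_J$ refer to the hierarchy of Section~\ref{sec:hierarchy}, in which nothing is aborted. By induction on the level, a job that makes a request in the algorithm requests exactly $\delta_J$ steps, and a completed job has the same result as in the hierarchy.

Fix $t$, and let $J=(L,s)$ be the job with $s+2\tau\le t<s+3\tau$. By Lemma~\ref{lem:correct}, $H$ is a bottleneck spanner if $J$ is completed and its reader is at the end of $Y(J,t)$ after update $t$.

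\begin{lemma}\label{lem:abort}
The job $J$ is aborted with probability at most $1/8$.
\end{lemma}

\begin{proof}
Let $\mathcal J$ be the set of jobs $(j',s')$ with $s-3\tau_{j'}<s'\le s$. This set has three jobs on each level. By Markov's inequality, with probability at least $7/8$,
\begin{equation}\label{eq:budget}
\sum_{J'\in\mathcal J}\delta_{J'}\le24\ell\delta .
\end{equation}

Let $(j,s_j)$ be a job in the chain of $J$. It belongs to $\mathcal J$ by \eqref{eq:chain}. Suppose that a job $(j',s')$ with $j'<j$ runs at the same time. The periods are nested, so $s'\le s_j\le s$ and
\[
s'\ge s_j+\tau_j-\tau_{j'}>s-2\tau_j-\tau_{j'}\ge s-2\tau_{j'} .
\]
Hence $(j',s')$ also belongs to $\mathcal J$. So each request of $(j,s_j)$ is preceded only by requests of other jobs in $\mathcal J$. If \eqref{eq:budget} holds, then all requests of the jobs in the chain are granted, and $J$ is completed.
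\end{proof}

\begin{lemma}\label{lem:reader}
The probability that $J$ is completed but its reader is not at the end of $Y(J,t)$ after update $t$ is at most $1/8+1/22$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:sizes}, $\Ex u_{t'}\le2\lambda$ for every $t'$. The expected cost of reading all of $Y(J,t)$ is at most
\[
\ell+\ell\kappa\tau+3\lambda\tau+3\tau\cdot2\lambda\le11\lambda\tau .
\]
So this cost exceeds $K$ with probability at most $1/8$. Also, for each power of two $b<4\tau$, Markov's inequality gives
\[
\Pr\big[u_{t-b+1}+\dots+u_t>\Gamma b/2\big]\le\frac{4\lambda}{\Gamma}=\frac1{22I}.
\]
There are at most $I$ such values of $b$. Assume that none of these bad events occurs and that $J$ is completed. In particular, the limit of $K$ units does not stop the reader before the end of $Y(J,t)$.

Say that the reader is \emph{behind} after one of its updates $t'$ if it has not reached the end of $Y(J,t')$. Suppose that it is behind after update $t$. Let $t-r+1,\dots,t$ be the longest run of updates ending in $t$ after each of which it is behind. In each of these updates it spent $\Gamma$ units.

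If the run begins with the reader's first update $s+\tau+1$, then $r\ge\tau$. The list $Y(J,t)$ then costs more than $\Gamma\tau\ge K$, which we have excluded. Otherwise the reader was at the end of the list after update $t-r$. Then $r<2\tau$ and $u_{t-r+1}+\dots+u_t>\Gamma r$. For the power of two $b$ with $r\le b<2r$, this gives $u_{t-b+1}+\dots+u_t>\Gamma b/2$, which we have also excluded.
\end{proof}

Since $1/8+1/8+1/22<1/3$, Lemmas~\ref{lem:abort} and~\ref{lem:reader} complete the proof of Lemma~\ref{lem:copy}. Our main result follows by repetition.

\begin{theorem}\label{thm:worst}
Let $c\ge1$ be a constant and let $2\le k\le\log_2n$. There is a fully dynamic algorithm for graphs with arbitrary positive edge weights that maintains a subgraph of size $O(k^3n^{1+1/k}\log^2n)$ in worst-case update time $O(k^4\log^3n)$. Against an oblivious adversary, the subgraph after any given update is a $(2k-1)$-spanner with probability at least $1-n^{-c}$.
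\end{theorem}

\begin{proof}
Run $\lceil c\log_2n\rceil$ independent copies of the algorithm of Lemma~\ref{lem:copy}, and maintain the union of their sets $H$ by letting them share the counters. The size and the update time are multiplied by the number of copies. The union is a bottleneck spanner whenever one of the sets is. At a given time, each copy fails with probability at most $1/2$, so all of them fail with probability at most $n^{-c}$. Lemma~\ref{lem:bottleneck} gives the stretch.
\end{proof}

By a union bound, the stretch guarantee holds with high probability throughout any update sequence of polynomial length, for a suitable constant $c$.

\appendix

\section{Finite Precision}\label{app:precision}

Non-integer arithmetic is needed only for the random choices in Lemma~\ref{lem:round}. Each value $h_j(\sigma)$ is either $0$ or lies in $[n^{-k},1]$. It is computed by polynomially many additions of nonnegative numbers and divisions by positive integers. For any constant $c_1$, floating-point numbers of $O(\log n)$ bits therefore give every $h_j(\sigma)$, and also $\rho$, with relative error at most $n^{-c_1}$. They also tell exactly which values are zero. We make each random choice by comparing an $O(\log n)$-bit random number with the prefix sums of the computed probabilities, skipping the options of probability zero.

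The validity of the witnesses, the bound on $|A|$ and the running time hold for all outcomes of these choices. One execution of Lemma~\ref{lem:partial} makes polynomially many choices. So for any constant $c_2$, we can choose the precision so that, on every input, the execution can be coupled with an exact one that gives the same output with probability at least $1-n^{-c_2}$.

The success event analyzed in Lemma~\ref{lem:copy} depends only on the jobs in $\mathcal J$ and their ancestors, which are at most $3\ell^2$ jobs. For large enough $c_2$ its probability thus remains at least $1/2$, which is what Theorem~\ref{thm:worst} uses. In Theorem~\ref{thm:amortized}, each list length and each job's running time depends on at most $\ell$ jobs and is always bounded by a fixed polynomial in $n$. For large enough $c_2$, its expectation changes by at most $1$. Both theorems therefore hold on the word RAM.

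\end{document}
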